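\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{col}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{probl}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\tsat}{tsat}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{The Asymptotics of the Twin-free Saturation Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\tsat(n,K_r)$ be the least size of an $n$-vertex $K_r$-saturated graph in which no two vertices have equal neighbourhoods. Calbet proved that $(r+2)n+o(n)\le\tsat(n,K_r)\le(r+3)n+o(n)$ and conjectured that the upper bound is the truth. We prove this conjecture for every $r\ge3$. For $r\ge4$ we also find the exponent of the second-order term: $\tsat(n,K_r)=(r+3)n+n^{2/3+o(1)}$. For $r=3$ this term is polynomially larger, which refutes a conjecture of Calbet on conical vertices. Finally, we construct $K_3$-free graphs on $m$ vertices with $m^{k-o(k)}$ maximally independent sets of size $k$. This disproves a conjecture of He, Nie and Spiro, and Calbet's conjecture for the minimum degree version of the problem.
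\end{abstract}

\section{Introduction}

A graph is \emph{$K_r$-saturated} if it is a maximal $K_r$-free graph on its vertex set. Erd\H{o}s, Hajnal and Moon \cite{EHM} proved that the sparsest such graph on $n$ vertices is the join of $K_{r-2}$ and an independent set. Nearly all of its vertices are \emph{twins} of one another, that is, they have equal neighbourhoods. Calbet \cite{C} asked for the least number $\tsat(n,K_r)$ of edges when twins are forbidden, and proved (Theorem 2 in \cite{C}) that
$$(r+2)n+o(n)\le\tsat(n,K_r)\le(r+3)n+o(n)\ ,$$
with the better lower bound $(5+2/3)n+o(n)$ for $r=3$. Calbet conjectured that the upper bound is tight. We know of no later progress.

The same paper introduces $\tsat(n,K_r,t)$, the least number of edges in an $n$-vertex $K_r$-saturated graph with minimum degree at least $t$ in which any two twins have a neighbour of degree $t$. Our main result proves the conjecture and goes on to the next term.

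\begin{theorem}\label{main}
For every integer $r\ge3$ we have $\tsat(n,K_r)=(r+3)n+o(n)$. More precisely, the following hold.
\begin{enumerate}
\item For all $r\ge4$,
$$(r+3)n+\Omega\big(n^{2/3}\big)\le\tsat(n,K_r)\le(r+3)n+n^{2/3}\exp\big(O(\sqrt{\log n})\big)\ .$$
\item There is a constant $\theta>0$ such that
$$6n+\Omega\big(n^{2/3+\theta}\big)\le\tsat(n,K_3)\le6n+O\big(n^{4/5}\big)\ .$$
\end{enumerate}
The same estimates hold for $\tsat(n,K_r,t)$ whenever $r-2\le t\le r+3$.
\end{theorem}

The upper bound in part 2 is Calbet's. We do not determine the second-order exponent for $r=3$.

For $t\ge r+3$, write $k=t-r+2$. Theorem 3 in \cite{C} places $\tsat(n,K_r,t)-tn$ between $\Omega(n^{1/k})$ and $O(n^{4/k})$, with the better lower bound $\Omega(n^{2/(k-2)})$ for $r=3$. The upper bound was again conjectured to be tight. Theorem \ref{main} shows that it is not when $k=5$ and $r\ge4$. For large $k$ the right exponent turns out to be about half of the conjectured one.

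\begin{theorem}\label{mindeg}
Let $r\ge3$, $t\ge r+3$ and $k=t-r+2$. Then
$$tn+\Omega\big(n^{2/(k-1)}\big)\le\tsat(n,K_r,t)\le tn+n^{\beta_k+o(1)}\ ,$$
where $\beta_k=2/k+O(k^{-1.08})$, and $\beta_k<4/k$ for all $k\ge16$.
\end{theorem}

In section \ref{systems} we outline the argument and state the results on set systems that lie behind these theorems. Section \ref{conical} concerns conical vertices. All the theorems are proved in section \ref{proofs}, and section \ref{open} lists some problems that remain.

\section{Systems}\label{systems}

We begin with an outline of the lower bound. A $K_r$-saturated graph has a vertex cover inducing a graph $H$ of large average degree, and the neighbourhoods of the remaining vertices form a family of subsets of $V(H)$. Compared with $(r+3)n$ edges, each neighbourhood of size $r+2$ saves one edge, and smaller neighbourhoods are too rare to matter. So we must show that $H$ has more edges than there are neighbourhoods of size $r+2$. The second-order term then comes from the number of edges that $H$ needs in order to carry many neighbourhoods of size $r+3$. The relevant structure was defined in \cite{C}.

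\begin{definition}
An \emph{$(r,t)$-system} $(H,\F)$ consists of a $K_r$-free graph $H$ and a family $\F$ of distinct $t$-subsets of $V(H)$, each maximal subject to inducing no $K_{r-1}$, any two of which have a $K_{r-2}$ in common. It is \emph{maximal} if adding any edge to $H$ creates a $K_r$, or a $K_{r-1}$ inside a member of $\F$.
\end{definition}

Throughout, $m=|H|$, $e=e(H)$, $s=|\F|$ and $k=t-r+2$. We write $x\sim y$ for adjacency, $\Gamma(x)$ for the neighbourhood of $x$, and $f\gg g$ for $g=O(f)$. Implied constants may depend on $r$ and $t$. If $s\ge1$, then $m\le e+t$. The main work is in the following theorem.

\begin{theorem}\label{four}
For each $r\ge3$ there is a constant $C$ such that every $(r,r+2)$-system satisfies $s\le(1-1/C)e+Cm$.
\end{theorem}

The best earlier bound was $s\le(3/2+o(1))e$ for $r=3$ (Theorem 6 in \cite{C}), and no linear bound was known for $r\ge4$. For larger sets we obtain the following.

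\begin{theorem}\label{five}
Let $(H,\F)$ be an $(r,t)$-system with $k\ge2$ and $e\ge1$.
\begin{enumerate}
\item We have $s=O(e^{(k-1)/2})$.
\item If $k=5$, then $s=O(e^{3/2})$.
\item If $k=5$ and $r=3$, then $s=O(e^{3/2-\theta'})$ for an absolute constant $\theta'>0$.
\end{enumerate}
\end{theorem}

Our upper bounds come from two constructions. Let $\rho_k$ be the least rank of an integer $k\times k$ matrix with non-zero diagonal entries whose other non-zero entries all correspond to edges of some $K_3$-free graph on $\{1,\dots,k\}$.

\begin{theorem}\label{constr}\leavevmode
\begin{enumerate}
\item There are $(4,7)$-systems on at most $m$ vertices with $m^3\exp(-O(\sqrt{\log m}))$ sets.
\item There are $K_3$-free graphs on at most $m$ vertices with at least $m^{k-\rho_k-o(1)}$ maximally independent sets of size $k$. Moreover $\rho_k=O(k^{0.92})$, and $\rho_k<k/2$ for $k\ge16$.
\end{enumerate}
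\end{theorem}

He, Nie and Spiro \cite{HNS} found $K_3$-free graphs with $\Omega(m^{k/2})$ such sets for $k\ge4$, proved this optimal for $k=4$, and conjectured that it is essentially optimal in general. Part 2 disproves their conjecture for all $k\ge16$.

Both constructions use known ideas. Part 1 uses the tripartite complement of a Ruzsa--Szemer\'edi graph \cite{RS}, as in \cite{HNS}. Part 2 enforces linear equations through inner products, following Behrend \cite{B} and Gowers and Janzer \cite{GJ}. The bound on $\rho_k$ is a standard polynomial construction; see Haviv \cite{H}. The exponent $k/2$ is known to fail in a similar way for guessing games \cite{CDR}.

We use the following results from \cite{C}.
\begin{itemize}
\item[(C1)] A $K_3$-free graph on $m$ vertices has at most $m+O(1)$ maximally independent sets of size three (Theorem 9). Systems with $k\le3$ have $s=O(m)$ (Theorem 4).
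\item[(C2)] There is a constant $M\ge10$ with the following property (Lemma 8). If a $K_3$-free graph has at least $M$ maximally independent sets of size two, then they form a \emph{comatching}: they are disjoint, and can be written as $\{a_i,b_i\}$ so that the edges among their vertices are exactly the $a_ib_j$ with $i\ne j$.
\item[(C3)] Let $e'_{r,t}(s)$ be the least value of $e$ in a maximal $(r,t)$-system with $s$ sets. For $t\ge r+3$, the difference $\tsat(n,K_r,t)-tn$ lies between $\Omega(e'_{r,t}[n+o(n)])$ and $O(e'_{r,t}[n+o(n)])$ (Theorem 8).
\item[(C4)] If $U$ is a vertex cover of $G$, then $G$ is $K_r$-saturated exactly when $G[U]$ and the neighbourhoods of the other vertices satisfy the conditions for a maximal system, with arbitrary set sizes and repetitions allowed (Observation 1).
\end{itemize}

\section{Conical vertices}\label{conical}

A vertex is \emph{conical} if it is adjacent to every other vertex. Adding a conical vertex turns a $K_r$-saturated graph into a $K_{r+1}$-saturated one and preserves the twins. Adding it to $H$ and to every set turns an $(r,t)$-system into an $(r+1,t+1)$-system. Both operations can be reversed (section 3 in \cite{C}). Also, a family of maximally independent $k$-sets in a $K_3$-free graph becomes a $(3,k+1)$-system when an isolated vertex is added to the graph and to every set.

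Conjecture 2 in \cite{C} asserts that, for $r\ge4$ and large $n$, the extremal graphs for $\tsat(n,K_r)$ have conical vertices. It fails in the first case.

\begin{col}
For large $n$, no extremal graph for $\tsat(n,K_4)$ has a conical vertex.
\end{col}

\begin{proof}
Deleting such a vertex would give $\tsat(n,K_4)\ge\tsat(n-1,K_3)+n-1\ge7n+\Omega(n^{2/3+\theta})$ by part 2 of Theorem \ref{main}, contradicting part 1.
\end{proof}

\section{Proofs}\label{proofs}

We first pass to well-behaved subfamilies, in the manner of \cite{HNS} and of F\"uredi's delta-system method \cite{F}. Fix $S_0\in\F$. Each vertex outside $S_0$ is complete to a $K_{r-2}$ in $S_0$, and the common neighbourhood of a $K_{r-2}$ is independent. So $H$ has bounded chromatic number. Also, if $s\ge2$, some clique $K\subseteq S_0$ of size $r-2$ lies in $\Omega(s)$ sets. The \emph{type} of a vertex $x\notin K$ is $A_x=\Gamma(x)\cap K$. If $x$ lies in a set containing $K$, then $|A_x|\le r-3$.

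A subfamily is \emph{tidy} if its sets can be written as $K\cup\{x_1,\dots,x_k\}$ so that:
\begin{itemize}
\item the sets $V_i$ of values taken by the $x_i$ are disjoint and independent, and type is constant on each;
\item whether $x_i\sim x_j$ within a set depends only on $i$ and $j$.
\end{itemize}
We call the indices \emph{roles}. Any subfamily of sets containing $K$ has a tidy subfamily of proportional size, even if the order in each set is prescribed: assign roles to vertices at random and apply the pigeonhole principle.

A set $J$ of roles is \emph{determining} if no two sets agree on $J$. The family is \emph{homogeneous} if, for every non-determining $J$, every set agrees on $J$ with some other set. This also costs only a constant factor. Indeed, repeatedly delete a set that is alone in its values on some non-determining $J$. If more than half of the sets disappear, then many were deleted on account of the same $J$. For these $J$ is determining, and we restart with them. There are at most $2^k$ restarts.

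\begin{lemma}\label{tidy}
A tidy family has the following properties.
\begin{enumerate}
\item If $S$ and $S'$ differ in role $i$, then $x_i'\sim x_j$ for some $j\ne i$ with $x_j\not\sim x_i$ and $x_j\ne x_j'$. In particular, any $k-1$ roles are determining.
\item If $|V_i|\ge2$, there are a non-constant role $j\ne i$ and a subfamily of proportional size in which $|V_i||V_j|=O(e)$.
\item Suppose the family is homogeneous, and call a pair of roles a \emph{move} if the other roles are not determining. If three roles pairwise form moves, then there are two further roles, each adjacent to at least two of the three.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $x_i'$ is complete to a clique $Q\subseteq S\setminus\{x_i\}$ of size $r-2$. Since $S$ is $K_{r-1}$-free, $Q$ contains a non-neighbour of $x_i$, which must be some $x_j$. As $x_i'\not\sim x_j'$, part 1 follows.

Hence every set has a vertex in a non-constant role $j$ with at least $(|V_i|-1)/k$ neighbours in $V_i$. There are $O(e/|V_i|)$ such vertices, and we keep the commonest $j$. This proves part 2.

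If $S$ and $S'$ differ exactly in roles $i$ and $j$, then $x_i\not\sim x_j$, and $Q_{ij}=Q\setminus\{x_j\}$ is an $(r-3)$-clique in $S$ complete to $x_i$ and $x_j$. Suppose roles $1,2,3$ violate part 3. Then at most one vertex $z\notin K$ appears in $Q_{12},Q_{13},Q_{23}$. So two of these cliques, say $Q_{12}$ and $Q_{13}$, both contain $z$ or both avoid it. Their union together with $x_1$ is a clique in $S$, so they are equal. Therefore roles $1,2,3$ span no triangle among the sets agreeing with $S$ in the other roles.

Write $S=(a,b,c)$ in these roles, and take sets $(a',b',c)$, $(a'',b,c'')$ and $(a,b^*,c^*)$ given by the moves. By part 1, both $a''$ and $b^*$ are adjacent to $c$. So $a''\not\sim b^*$, and hence $a''\sim c^*$. In the same way $c^*\sim b'$ and $b'\sim a''$, giving a triangle.
\end{proof}

By part 3, when $k=4$ the moves contain no triangle. If one role is constant, it follows that a single other role is determining. Thus
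\begin{equation}\label{link}
\text{when $k=4$, each vertex outside $K$ lies in $O(m)$ of the sets containing $K$.}
\end{equation}

\begin{proof}[Proof of parts 1 and 2 of Theorem \ref{five}]
By part 2 of Lemma \ref{tidy}, at the cost of a factor $O(\sqrt e)$ we can make a further role constant. A tidy family cannot have exactly one non-constant role, so part 1 follows.

For part 2 it suffices to show that a tidy family with $x_5$ constant has $O(e)$ sets. We may assume that it is homogeneous and that each $i\le4$ has a role $j(i)\le4$, $j(i)\ne i$, with $|V_i||V_{j(i)}|=O(e)$. (For a constant role any choice works.) The pairs $\{i,j(i)\}$ cover $\{1,2,3,4\}$, so they include a perfect matching or a spanning star.

If the moves contain no triangle, they form a subgraph of $K_{2,2}$ or $K_{1,3}$. So the determining pairs also include a perfect matching or a spanning star. If both are perfect matchings, then $s^2\le\prod_{i\le4}|V_i|=O(e^2)$. Otherwise some $\{i,j(i)\}$ is determining, and again $s=O(e)$.

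Now suppose $1,2,3$ is a triangle of moves. Then $x_4$ is adjacent to two of these roles, say $x_1$ and $x_3$, so $x_2$ determines $x_4$ by part 1 of Lemma \ref{tidy}. Consider the $s'$ sets with a given value of $x_4$, and let $U$ be their set of values of $x_2$, so that $|U|\ge2$. In each of these sets, $x_1$ and $x_3$ together dominate $U\setminus\{x_2\}$. Each vertex of $V_1\cup V_3$ lies in at most $|U|$ of them. Hence $s'(|U|-1)\le|U|\,e(U,V_1\cup V_3)$. The sets $U$ are disjoint, so summing gives $s\le2e$.
\end{proof}

We turn to $K_3$-free graphs. For a maximally independent set $S$ and $y\in S$, let $I(S,y)$ be the set of vertices other than $y$ with no neighbour in $S\setminus\{y\}$. It consists of $S\setminus\{y\}$ and some neighbours of $y$, and it is independent.

\begin{obs}\label{I}
Let $I=I(S,y)$ with $|I|>|S|$. Let $T$ be a maximally independent set of size $|S|$ with at most one vertex outside $I$. Then $T$ has exactly one vertex $u$ outside $I$, and $u$ is adjacent to all of $I\setminus T$. Hence $u$ determines $T$, and $I(T,u)=I$.
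\end{obs}

In the next two lemmas we consider sequences of $K_3$-free graphs on at most $m\to\infty$ vertices, with families of maximally independent $4$-sets. We pass to subsequences freely, so that any count is either $\gg m^j$ or $o(m^j)$. By (C1), each vertex lies in $O(m)$ sets.

A family is \emph{large} if it has $\gg m^2$ sets. No single role of a large tidy family is determining. We can \emph{prune} a large family so that it stays large and each value of a given role lies in $\gg m$ sets.

Two roles $i,j$ are \emph{merged} if $V_i\cup V_j$ is independent; the other two roles are then determining. Suppose there are $\gg m^3$ pairs $(u,S)$ with $u$ adjacent to the vertices of $S$ in roles $i$ and $j$. Then we can merge these roles in a large subfamily by fixing $u$.

Two roles $y,b$ are \emph{tied} if each determines the other and $y_S\sim b_T$ for all but $o(m^4)$ pairs of sets $(S,T)$. If $y$ determines $b$, then after pruning $y$ each value of $b$ arises from $O(1)$ values of $y$. So we can always arrange that $b$ also determines $y$.

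\begin{lemma}\label{structure}
Every large tidy family has a large subfamily whose roles split into two merged pairs or into two tied pairs.
\end{lemma}

\begin{proof}
Let $\{y,a\}$ be a determining pair of roles, and let $b,c$ be the others. We claim that we can pass to a large subfamily in which one of the following holds:
\begin{itemize}
\item[(i)] $y$ and $a$ are merged;
\item[(ii)] $a$ is merged with $b$ or $c$;
\item[(iii)] $y$ is tied to $b$ or $c$.
\end{itemize}
Moreover, if $b$ and $c$ are merged, we obtain (i) or (iii).

If $\gg m^3$ pairs of sets agree in both $y$ and $b$, then keeping the commonest $b$ for each $y$ leaves a large family. So we may assume that either $y$ determines $b$, or only $o(m^3)$ pairs agree in $y$ and $b$, and likewise for $c$. There are $\gg m^3$ pairs $(S,T)$ of distinct sets agreeing in $a$, and in each of them $y_S\sim b_T$ or $y_S\sim c_T$.

Suppose first that $\gg m^3$ of these pairs have $y_S\sim b_T$, where $y$ does not determine $b$ (or the same for $c$). By Cauchy--Schwarz there are $\gg m^4$ configurations of sets $S_i\ni y,a_i$ and $T_i=(y',a_i,b_i,c_i)$, for $i=1,2$, with $y\sim b_1,b_2$ and $b_1\ne b_2$.

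If $\gg m^4$ of them have $b_1\sim a_2$, then $b_1$ is adjacent to $y,a_2\in S_2$. Each pair $(b_1,S_2)$ arises $O(m)$ times, since $T_1\ni b_1$ determines the rest. This gives (i).

Otherwise $\gg m^4$ of them have $b_1\not\sim a_2$ and $b_2\not\sim a_1$. Then $c_1\sim a_2,b_2$ and $c_2\sim a_1,b_1$, so $b$ and $c$ are not merged. The vertices $a_1,b_1$ are the only neighbours of $c_2$ adjacent to neither $y'$ nor $c_1$. So each pair $(c_1,T_2)$ arises at most $m$ times, giving (ii).

In the remaining case $y$ determines one of the two roles, say $b$, and cannot determine $c$. All but $o(m^3)$ of the pairs then have $y_S\sim b_T$. Prune $y$, and choose a value of $a$ lying in $\gg m$ sets and in $o(m^2)$ exceptional pairs. Restricting to the values of $y$ in these sets gives (iii). This proves the claim.

Once two roles $b,c$ are merged, apply the claim to $(y,a)$ and to $(a,y)$. Either $y$ and $a$ become merged, or each becomes tied to $b$ or $c$. They cannot be tied to the same role, which would be determining. So any merge finishes the proof.

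Since the moves contain no triangle, we may start with a determining pair $\{y,a\}$. If the claim gives no merge, then $y$ is tied to $b$, say. Applied to $(a,y)$, it then gives a merge or ties $a$ to $c$.
\end{proof}

\begin{rem}\label{poly}
The proof uses only averaging and Cauchy--Schwarz. It remains valid if $\gg m^j$ is read as $\ge m^{j-o(1)}$, $o(m^j)$ as $m^{j-\Omega(1)}$, and $O(1)$ as $m^{o(1)}$.
\end{rem}

\begin{lemma}\label{tie}
Suppose we have $\gg m$ disjoint pairs $(x_i,p_i)$, each contained in $\gg m$ sets. Then there are $\gg m$ indices among which $x_i\sim p_j$ for all but $o(m^2)$ pairs $(i,j)$.
\end{lemma}

\begin{proof}
Take a large tidy family of these sets with $x_i$ in role $y$ and $p_i$ in role $b$, and apply Lemma \ref{structure}. No role is determining. So in the tied case $y$ is tied to $b$, and we prune $y$. In the merged case the pairs are $\{y,a\}$ and $\{b,c\}$, say. Fix a value of $a$ lying in $\gg m$ sets. For any two of these sets $S\ne T$, maximality gives $b_T\sim y_S$.
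\end{proof}

The next proposition is the case $r=3$ of Theorem \ref{four}. In its proof, each set charges weight to edges of $H$, and we compare the total weight with the number of edges.

\begin{prop}\label{key}
There is no sequence of $K_3$-free graphs, with families $\F$ of $s\to\infty$ maximally independent $4$-sets, such that $m=o(s)$ and $e\le(1+o(1))s$.
\end{prop}

\begin{proof}
Suppose there is. Let $\mu(x,y)$ be the number of sets containing $x$ and $y$. Any three vertices lie in at most two sets, since the fourth vertices are pairwise adjacent. Every set satisfies $\sum_{x\in S}d(x)\ge m-4$, so by convexity
\begin{equation}\label{convex}
\sum_{x\in S}\frac{d(x)}{m-d(x)+O(1)}\ge\frac43-o(1)\ .
\end{equation}

\step{Step 1: the graph is dense.} Suppose $e=o(m^2)$. Let $W$ be the set of vertices of degree at least $\lambda m$, where $\lambda\to0$ slowly. Then $|W|^2=o(e)$, and \eqref{convex} still holds with $S\cap W$ in place of $S$. By (C1), $x$ lies in at most $m-d(x)+O(1)$ sets. Hence $(1+o(1))e\ge\sum_{x\in W}d(x)\ge(4/3-o(1))s$, a contradiction. So we may assume $s\gg m^2$.

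\step{Step 2: heavy pairs.} For fixed $\delta>0$, call a pair \emph{$\delta$-heavy} if $\mu\ge\delta m$. Each vertex is in $O(1/\delta)$ such pairs. We need two facts.
\begin{itemize}
\item[(H1)] Only $o(m)$ vertices lie in a triangle of $\delta$-heavy pairs.
\item[(H2)] Only $o(m^2)$ sets contain a vertex $x$ for which some $p$, with $\{x,p\}$ $\delta$-heavy, has two neighbours in the set.
\end{itemize}
If (H1) fails, take $\gg m$ disjoint triangles and apply Lemma \ref{tie} to each of their three sides in turn. This produces a triangle in $H$.

If (H2) fails, there are $\gg m$ disjoint heavy pairs $(x_i,p_i)$, with the $x_i$ independent, such that each $x_i$ lies in $\gg m$ sets $\{x_i,w,y,z\}$ with $y,z\sim p_i$. We may assume the conclusion of Lemma \ref{tie}. Such a set is determined by $i$ and $w$. So there are $\gg m^3$ triples $(i,j,w)$ for which $w$ occurs with both $i$ and $j$. Apart from $O(m^2)$ of them, $x_j$ lies outside the set for $(i,w)$, so it is adjacent to $y$ or $z$. Thus $x_j\not\sim p_i$ for $\gg m^2$ pairs, a contradiction.

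\step{Step 3: partners.} For distinct $x,w\in S$, let
$$\C(S,x,w)=\{T\in\F: x\in T,\ |T\cap I(S,w)|\ge3\}\ .$$
This has size $O(1)$ if $|I(S,w)|\le5$. For every $\varepsilon>0$ there is $\gamma>0$ such that, for large $m$, all but $\varepsilon m^2$ sets split into two pairs in one of the following ways:
\begin{itemize}
\item[(a)] $|\C(S,x,w)|\ge\gamma m$ whenever $\{x,w\}$ is one of the two pairs;
\item[(b)] both pairs are $\gamma$-heavy.
\end{itemize}
Otherwise, along a subsequence with $\gamma\to0$, the failing sets form a large family. Apply Lemma \ref{structure} and discard the sets containing a vertex that lies in few of them. Merged pairs then give (a) and tied pairs give (b), with $\gamma$ bounded below, a contradiction.

Put $\eta=10^{-4}$. Fix $\varepsilon$ with $2\varepsilon m^2\le\eta s/100$, then $\gamma$, and then a sufficiently small $\delta<\gamma/4$. From now on \emph{heavy} means $\delta$-heavy, and implied constants do not depend on $\gamma$ or $\delta$. Discard the sets above, those in (H2), and the $o(m^2)$ sets containing two intersecting heavy pairs.

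Also discard the sets $\{x,w,y,z\}$ in which a pair $\{x,w\}$ from (a) is heavy. There are $o(m^2)$ of these. Indeed, by Observation \ref{I}, $y$ and $z$ have at least $\gamma m-2\delta m$ common neighbours. By (C2), these common neighbourhoods are disjoint for different sets containing $\{x,w\}$.

Call the remaining sets \emph{good}. Each good set has a perfect matching $x\leftrightarrow x'$ into \emph{partners} that includes all its heavy pairs. In case (b) it consists of the two given pairs, and in case (a) we choose it to run between them. The two vertices $y,y'$ other than $x,x'$ are \emph{far} from $x$. Let $\kappa_x(y)$ be the number of sets in $\C(S,x,y)$ that avoid $x'$, and put
$$\kappa_x=\kappa_x(y)+\kappa_x(y')\ ,\qquad D_x=\mu(x,x')+\kappa_x\ .$$
These counts refer to all of $\F$. We have $D_x\ge\gamma m$ for every vertex of a good set.

\step{Step 4: claims.} An \emph{arc} is an edge with a direction. A good set $S$ claims arcs $(x,u)$, with $x\in S$, in two ways, each involving a \emph{witness} $T\in\F$.
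\begin{itemize}
\item \emph{Short claims.} Let $y,y'$ be far from $x$, with $\mu(y,y')\ge M$. Each other set $T\ni y,y'$ has one vertex $u\sim x$, and $S$ claims $(x,u)$.
\item \emph{Long claims.} Let $y$ be far from $z$, with $|I(S,y)|\ge6$. For each $T\in\C(S,z,y)$ with $T\cap S=\{z\}$, let $u$ be its vertex outside $I(S,y)$. Then $u\sim y',z'$, and $S$ claims $(y',u)$ and $(z',u)$ with \emph{anchor} $z$.
\end{itemize}
The vertices of $T\setminus(S\cup\{u\})$ are the \emph{extra} vertices of the claim.

In a short claim, $u$ has no neighbour in $S$ except $x$, and the extra vertex is adjacent to $x'$. Applying the maximality of $S$ and of $T$ gives the following.
\begin{itemize}
\item[(S)] If $v\notin S\cup T$ and $v\not\sim u$, then $v$ is adjacent to a vertex far from $x$.
\end{itemize}
For a long claim on $(x,u)$ we write $S=\{x,w,y,z\}$, where $\{x,w\}=\{y',z'\}$. Then $w$ is far from $x$, $u\sim w$ and $u\not\sim z$. Also $u\not\sim y$, since both are complete to $I(S,y)\setminus(S\cup T)$. Both extra vertices are adjacent to $y$, so the maximality of $T$ gives the following.
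\begin{itemize}
\item[(L)] If $v$ is not extra and $v\not\sim u,z$, then $v\not\sim y$.
\end{itemize}
A set claims an arc at most twice. It does so twice only through two long claims with $y$ and $z$ interchanged, and we then call it a \emph{double} for that arc.

Drop every claim on $(x,u)$ having an extra vertex $g$ with $\{x,g\}$ heavy. We check that only $O(\delta m^3)$ claims are dropped. Given $x$, there are $O(1/\delta)$ choices of $g$, so each set loses $O(1/\delta)$ short claims. It loses $O(\delta m)$ long claims with $\mu(z,g)<\delta^2m$. For the other dropped claims, $z$ is one of $O(\delta^{-3})$ vertices given $x$. Those with $\mu(x,z)<\delta^4m$ come from $O(\delta m^2)$ sets, and the rest come from $o(m^2)$ sets by (H1).

Give a claim by $S$ on $(x,u)$ weight $1/D_x$. Pairs that are not partners are not heavy. So the total weight of the surviving claims is at least $\sum_{S\text{ good}}\Sigma(S)-O(\delta\gamma^{-1}m^2)$, where
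$$\Sigma(S)=\sum_{x\in S}\frac{\mu(y,y')+\kappa_{x'}+\kappa_y(x')+\kappa_{y'}(x')}{D_x}$$
and $y,y'$ denote the vertices far from $x$.

\step{Step 5: the weight on an arc.} Fix an arc $(x,u)$. Two of its claimants are \emph{aligned} if each is among the sets counted by the other's $D_x$. They \emph{clash} if one of them contains a vertex $v\ne x$, with $\{x,v\}$ not heavy, that belongs to the other or is extra for the other. Among any $N$ claimants there are $O(\delta mN)$ clashing pairs.

If two claimants are neither aligned nor clashing, then they meet only in $x$, and neither contains an extra vertex of the other. For two sets meeting only in $x$, alignment follows if deleting $x$ and one far vertex from each leaves four independent vertices. This happens in the following two situations, when there is no clash.
\begin{itemize}
\item[(A1)] Two long claims have non-adjacent anchors $z_1,z_2$. By (L), $z_2\not\sim y_1$ and $z_1\not\sim y_2$, and then $y_2\not\sim y_1$.
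\item[(A2)] A long claim has anchor $z$, and in a short claimant both the partner $p$ of $x$ and a far vertex $q$ are non-adjacent to $z$. By (L), $\{y,z,p,q\}$ is independent.
\end{itemize}

We show that \emph{among any three claimants, some two are aligned or clash}. Suppose not. For a short claimant $S_i$, write $p_i$ for the partner of $x$ and $P_i$ for the far pair. By (S), the anchors, partners and far vertices just named for the other claimants each have a neighbour in $P_i$.

If all three claims are long, two anchors are non-adjacent and (A1) applies.

If two are long, their anchors are adjacent. So one of them, say $z_1$, is not adjacent to $p_3$. The neighbour of $z_2$ in $P_3$ is not adjacent to $z_1$ either, so (A2) applies.

If one is long, its anchor $z$ has neighbours $q_1\in P_1$ and $q_2\in P_2$. If $p_1\not\sim z$, then (A2) applies with a neighbour of $q_2$ in $P_1$, and similarly if $p_2\not\sim z$. Otherwise $\{p_1,q_1,p_2,q_2\}\subseteq\Gamma(z)$ is independent, so $S_1$ and $S_2$ are aligned.

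If all three are short, no vertex of one $P_i$ is complete to another, as this would give a triangle through the third. So $P_1\cup P_2\cup P_3$ induces a $6$-cycle in which the $P_i$ are the antipodal pairs. Two-colour this cycle. The neighbours of $p_i$ in the other two pairs are non-adjacent, so they have the same colour. Say $p_1$ and $p_2$ see the same colour. The vertex of that colour in $P_3$ is adjacent to $p_1$, $p_2$ and a vertex of each of $P_1$ and $P_2$. So $S_1$ and $S_2$ are aligned.

Next we show that \emph{a double $S=\{x,w,y,z\}$ is aligned with or clashes with all but $O(\delta m)$ claimants}. Consider the claimants for which neither holds. By (L) applied twice, each of their vertices outside $\Gamma(u)$ is adjacent to both or neither of $y$ and $z$.

For the long ones, (A1) shows that the anchor is adjacent to $y$ and $z$. By (H2) it does not form a heavy pair with $x$. Suppose two of them, $S_1$ and $S_2$, do not clash. Then $z_1\notin S_2$, and $\{y_1,z_1,y_2,z_2\}$ is independent as in (A1). So $z_1\sim w_2$. Since $w_2$ is adjacent to $z_1$ and $u$, it has no neighbour in $S$, which is impossible.

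For the short ones, the partner $p$ is not adjacent to $y$ and $z$. Otherwise, choose from the comatching a vertex outside $S$ adjacent to both $p$ and $u$; it has no neighbour in $S$. So by (A2) the far pair lies in $\Gamma(z)$. By (S), two such claimants that do not clash give a triangle.

Thus within each kind the claimants clash pairwise, and so there are $O(\delta m)$ of them.

Form a graph $J$ on the $N$ claimants by joining aligned pairs and clashing pairs, and joining every double to all the others. Then $d_J(S)+1\le D_x+b(S)$, where $\sum_Sb(S)=O(\delta mN)$. Suppose there are $N_2$ doubles, and let $J'$ be the graph induced on the other claimants. It has independence number at most two. The Caro--Wei inequality \cite{W} therefore gives $\sum_S1/(d_{J'}(S)+1)\le2$. Since $(d_{J'}(S)+1)/(d_J(S)+1)\le(N-N_2)/N$, summing over all claims on the arc gives
$$\sum\frac1{d_J(S)+1}\le\frac{2N_2}{N}+\frac{2(N-N_2)}{N}=2\ .$$
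Now $1/D_x\le1/(d_J(S)+1)+b(S)/(\gamma m)^2$, there are $2e$ arcs, and there are $O(m^3)$ claims. Hence
\begin{equation}\label{total}
\sum_{S\text{ good}}\Sigma(S)\le4e+O(\delta\gamma^{-2}m^2)\ .
\end{equation}

\step{Step 6: the weight of a set.} Let the partners in $S$ be $\{v,p\}$ and $\{y,q\}$, where $\ell=\mu(v,p)\le\ell'=\mu(y,q)$ and $D_y\ge D_q$. With $\Delta=\ell'-\ell$,
\begin{equation}\label{sigma}
\Sigma\ge\frac{D_p+\Delta}{D_v}+\frac{D_v+\Delta}{D_p}+\frac{D_q-\Delta}{D_y}+\frac{D_y-\Delta}{D_q}+\frac{\kappa_v+\kappa_p}{D_y}+\frac{\kappa_y+\kappa_q}{\max(D_v,D_p)}\ .
\end{equation}
For $(z,z^*)=(v,y)$ and $(p,q)$, consider $\Delta/D_z-\Delta/D_{z^*}+\kappa_z/D_y$. It is non-negative if $D_z\le D_{z^*}$. Otherwise it is at least $(D_z-D_{z^*})(1/D_y-1/D_z)$, because $\Delta\le D_{z^*}$ and $\kappa_z\ge D_z-D_{z^*}$. This can be negative only when $z=p$ and $D_q<D_p<D_y$, and it is then at least $2-D_y/D_q-D_q/D_y$. Therefore
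$$\Sigma\ge4+\frac{\kappa_y+\kappa_q}{\max(D_v,D_p)}\ .$$

Call $S$ \emph{tight} if $\Sigma\le4+\eta$. In a tight set, $\kappa_v,\kappa_p\le5D_y$ by \eqref{sigma}. So $D_v,D_p\le6D_y$, and hence $\kappa_y+\kappa_q\le7\eta\ell'$. Moreover $\Delta<\ell'/2$, since otherwise \eqref{sigma} gives
$$\Sigma\ge2+\sum_{z\in\{v,p\}}\Big(\frac{\Delta}{D_z}+\frac{D_z}{D_y}\Big)\ge2+4\sqrt{\Delta/D_y}>4+\eta\ .$$
In particular $\ell,\ell'\ge M$.

\step{Step 7: many sets are not tight.} Suppose that $S$ is tight and that a pair of non-partners, say $\{y,v\}$, lies in another set $T$. By (C2), $q\notin T$. Take a set $\{v,p,\tilde y,\tilde q\}$ with $\tilde y\sim q$ and $\tilde y\notin T$. A neighbour of $\tilde y$ in $T$ differs from $y,v,p$ and is not adjacent to $q$, so it lies in $I(S,p)$. Hence $T$ is counted by $\kappa_y$.

By Observation \ref{I}, the sets counted by $\kappa_y$ and $\kappa_q$ are the same for all sets containing $\{y,q\}$. Each such $T$ arises from at most three of them. So at most $21\eta\ell'$ tight sets with larger pair $\{y,q\}$ behave in this way. Since $\sum\mu=6s$, there are at most $126\eta s$ such sets altogether.

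In each of the other tight sets, every vertex $x$ has two non-neighbours with which it lies in no other set. So $x$ is in at most $(m-d(x))/2$ of them. By \eqref{convex}, their number is at most $(3/4+o(1))e$.

Thus at most $0.8s$ sets are tight, while at least $(1-\eta/100)s$ are good. The left side of \eqref{total} is therefore at least $(4+\eta/10)s$. This is a contradiction for small $\delta$.
\end{proof}

We can now deal with general $r$.

\begin{proof}[Proof of Theorem \ref{four}]
If the theorem fails, there is a sequence of systems with $m=o(s)$ and $e\le(1+o(1))s$. Let $K$ lie in $\Omega(s)$ sets. If some $S'\in\F$ did not contain $K$, all these sets would meet $S'\setminus K$, contradicting \eqref{link}. So every set contains $K$. Write $X=S\setminus K$.

Colour the vertices outside $K$ with $O(1)$ colours, so that vertices of the same colour are non-adjacent and have the same type. Order each $X$, and let its \emph{shape} record the colours and adjacencies. By \eqref{link}, we may discard the $O(m)$ sets containing a vertex whose colour is used fewer than five times.

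A \emph{copy} of $x\in X$ is a vertex outside $S$ with the same colour as $x$. A \emph{support} of $x$ is a subset of $X\setminus\{x\}$ that forms a $K_{r-2}$ with part of $A_x$. Every copy is complete to a support, and every support contains a non-neighbour of $x$. Say that $p$ \emph{pins} $x$ if $p\not\sim x$ and $p$ lies in every support of $x$. Then all copies of $x$ are adjacent to $p$, so $p$ and the shape leave at most four choices for $x$.

Discard the $O(m)$ sets in which all of $X$ is reached from one vertex by successive pins. In the remaining sets $X$ is triangle-free, since the vertices of a triangle would be pinned by the fourth vertex.

Call two vertices \emph{flat} if they have the same type and this type has size $r-3$. Flat vertices in $X$ are non-adjacent. Each support of $x$ is either an edge or a single vertex flat with $x$.

Suppose some $X$ contains three pairwise flat vertices. The fourth has only single supports, so all four have the same type $A$, and $X$ is independent. Every $K_{r-2}$ in $S$ then contains $A$, so the vertices of $A$ are conical. Delete $K$ and the neighbours of the vertex in $K\setminus A$. What remains contradicts Proposition \ref{key}. So we assume that no $X$ contains three pairwise flat vertices; in particular $r\ge4$.

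\step{Step 1: splitting into pairs.} A vertex $x$ whose supports are all edges is pinned. Indeed, if there are two such edges, their common vertex must have a non-neighbour, which can only be $x$.

So an unpinned vertex $x$ has a support $\{j\}$ and a support $\{l,h\}$ avoiding $j$. Neither $l$ nor $h$ is flat with another vertex of $X$. Considering their supports shows that $X$ is a path $j\,h\,l\,x$, after possibly exchanging $l$ and $h$. We call such a set \emph{exceptional}, and split it into the pairs $\{l,j\}$ and $\{h,x\}$. Neither pair is flat, and each inner vertex is pinned by the other vertex of its pair.

In every other set all four vertices are pinned. Since no vertex reaches all the others, $X$ splits into two pairs of mutually pinning vertices. We fix this splitting for each shape.

There are $O(m)$ possible pairs. Discarding $O(m)$ further sets, we may assume that each pair of a set lies in at least $100$ sets of the same shape, in the same positions. Two sets of one shape cannot differ in just one position. So in $X=\{v,p\}\cup\{y,q\}$ we can \emph{replace} $\{v,p\}$ by a pair $\{\tilde v,\tilde p\}$ avoiding any $20$ given vertices, and keep the shape.

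The vertex $\tilde v$ is complete to a support of $v$, and this support must contain $p$. Thus $\tilde v\sim p$, and likewise $\tilde p\sim v$. If $\{v,p\}$ is not flat, the support is $\{p,y\}$, say. Then $y\sim v,p$, and $B=A_v\cap A_y=A_p\cap A_y$ has size $r-4$. We say that $y$ \emph{helps} $\{v,p\}$.

Applying this to both pairs shows that the four types contain a common set $B$ of size $r-4$. (If both pairs are flat, take the intersection of their two types.) Every $K_{r-2}$ in $S$ contains $B$, so the vertices of $B$ are conical. Deleting them, we may assume $r=4$. The vertices in sets now have three possible types, and flat means having the same non-empty type. If a vertex outside $S$ lies in some set, then it is joined to $X$ by a flat edge or is complete to an edge of $X$.

If $\{v,p\}$ is not flat, then $X$ is not a $4$-cycle. Otherwise replace each pair separately. As a copy of $v$ for $\{v,p,\tilde y,\tilde q\}$, the vertex $\tilde v$ is adjacent to $\tilde y$, say, and then $\{\tilde v,p,\tilde y,q\}$ is a $K_4$. So if neither pair is flat, $X$ is a path whose inner vertices are the helpers. We call these sets \emph{paths}.

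\step{Step 2: flat pairs.} Let $f$ be the number of flat edges. Let $l_1,l_2$ count the flat pairs of the two non-empty types. Every edge of $X$ meets both pairs, so a flat pair is maximally independent in the $K_3$-free graph induced by its type. By (C2), $f\ge l_1^2+l_2^2-O(m)$. Hence at most $l_1l_2\le f/2+O(m)$ sets have two flat pairs.

Also, $N$ sets of one shape that share a pair span $\Omega(N^2)-O(N)$ edges $\tilde vp$. So $O((l_1+l_2)\sqrt e)$ sets have a flat pair.

\step{Step 3: claims.} A set with $X=\{v,p\}\cup\{y,q\}$ \emph{claims} the arc $(y,v)$ if $y$ helps $\{v,p\}$ and either $\{y,q\}$ is flat or $v$ helps it. Every set with a non-flat pair claims at least two arcs, and these are not flat.

Suppose that $S$ claims $(y,v)$, and that $y$ helps $\{v,p^*\}$ in another set $S^*$ with $X^*=\{v,p^*\}\cup\{y,q^*\}$. We show that
\begin{equation}\label{collide}
p^*=p,\quad X=p\,y\,v\,q\ \text{ and }\ X^*=v\,y\,p\,q^*\ \text{ are paths},\quad A_q=A_{q^*}\notin\{\emptyset,A_y\}\ .
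\end{equation}
Note that $p$ pins $v$ in $S$, even if $S$ is exceptional. A replacement for $v$ in $S^*$ is therefore adjacent to $y$, $p^*$ and $p$. So $p\not\sim p^*$.

Suppose $p\ne p^*$. Then $p^*\notin S$ has no neighbour in $\{v,p\}$ and is not flat with $y$. So $p^*q$ is a flat edge, and similarly so is $pq^*$. Thus $\{y,q\}$ is not flat, and $X$ is the path $p\,y\,v\,q$. Also $p^*$ pins $v$ in $S^*$, since otherwise $v$ would be flat with $q^*$ and hence with $p$.

A replacement $\tilde v$ for $v$ in $S$ is then adjacent to $y$, $q$ and $p^*$. A replacement $\tilde y$ for $y$ in $S^*$ is adjacent to $p^*$. It is also a copy of $y$ for $\{\tilde v,\tilde p,y,q\}$, where the only support of $y$ is $\{q,\tilde v\}$. So $\{\tilde v,\tilde y,q,p^*\}$ is a $K_4$, a contradiction.

Hence $p=p^*$. The edge of $S$ to which $q^*$ is complete must contain $q$, so $q^*\sim q$. A replacement for $y$ in $S$ is adjacent to $v$, $p$, $q$ and $q^*$. Therefore neither $v$ nor $p$ is adjacent to both $q$ and $q^*$. So $qq^*$ is flat, and $A_y\ne A_q$, as each non-empty type induces a $K_3$-free graph. Thus $v$ helps $\{y,q\}$ and $p$ helps $\{y,q^*\}$, which proves \eqref{collide}.

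In particular no arc is claimed twice, so at most $e-f$ sets have a non-flat pair. This gives $s\le e-f/2+O(m)$, and so $f=o(s)$. By Step 2, all but $o(s)$ sets are paths. Moreover all but $o(s)$ arcs are claimed.

\step{Step 4: unclaimed arcs.} A path $v\,y\,p\,q^*$ has two \emph{outer} arcs, $(y,v)$ and $(p,q^*)$, and claims neither. Since $v$ pins $p$, each arc is outer for $O(1)$ paths. So all but $o(s)$ paths have both outer arcs claimed.

For such a path, \eqref{collide} shows that each end has a non-empty type which differs from the types of the other three vertices. So both inner vertices have empty type. But the claimant of $(y,v)$ is a path whose inner vertex $v$ has non-empty type, so it has an unclaimed outer arc. Each claimant arises $O(1)$ times. Hence $\Omega(s)$ paths have an unclaimed outer arc, a contradiction.
\end{proof}

Next we finish the proof of Theorem \ref{five}.

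\begin{proof}[Proof of part 3 of Theorem \ref{five}]
Suppose there is a sequence with $e\to\infty$ and $s\ge e^{3/2-o(1)}$. Pass to a tidy family in which each role $i$ has a role $j$ with $|V_i||V_j|=O(e)$. By the proof of part 2, each vertex of $\bigcup V_i$ lies in $O(e)$ sets. So $|V_i|\ge e^{1/2-o(1)}$ for all $i$, and hence $|V_i|=e^{1/2+o(1)}$. Restricting to $\bigcup V_i$, we have $m^{3-o(1)}$ maximally independent $5$-sets in a $K_3$-free graph on $m$ vertices.

For each role $j$ in turn, group the sets by the value of $x_j$. At least half of them lie in groups of size $m^{2-o(1)}$. Apply Lemma \ref{structure} to each such group, in the form of Remark \ref{poly}, and keep the commonest outcome. (The loss is $m^{o(1)}$ uniformly, since the lemma applies to the sequence of worst groups.) We retain $m^{3-o(1)}$ sets.

For $j\le4$, choose a role $a(j)\notin\{j,5\}$ according to the outcome for $j$. In the merged case it is the role merged with $5$. In the tied case it is a role not tied to $5$. Either way, any set agreeing with $S$ in roles $j$ and $a(j)$ has its first four vertices in $I(S,x_5)$. Discarding rare values repeatedly, we may assume that for each $j\le4$ every value of $(x_j,x_{a(j)})$ that occurs lies in $m^{1-o(1)}$ sets.

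Fix $S$, and let $\mathcal G$ consist of the sets whose first four vertices lie in $I(S,x_5)$. By Observation \ref{I}, $|\mathcal G|\le m$, and $\mathcal G$ contains every set agreeing with one of its members in roles $j$ and $a(j)$. So each role $j\le4$ takes only $m^{o(1)}$ values in $\mathcal G$. These four roles are determining, so $|\mathcal G|\le m^{o(1)}$. But $|\mathcal G|\ge m^{1-o(1)}$, a contradiction.
\end{proof}

We now give the constructions.

\begin{proof}[Proof of Theorem \ref{constr}]
By \cite{B,RS}, there is a tripartite graph $R$, with parts $V_1,V_2,V_3$ of size at most $l$, that has $l^2\exp(-O(\sqrt{\log l}))$ triangles and in which every edge lies in exactly one triangle. Deleting $O(l)$ triangles, we may assume that every vertex is in at least two. Form $H$ as follows.
\begin{itemize}
\item Join vertices in different parts among $V_1,V_2,V_3$ when they are not adjacent in $R$.
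\item Add a comatching of $l$ pairs, with sides $V_4$ and $V_5$.
\item Make $V_4$ complete to $V_1\cup V_3$, and $V_5$ complete to $V_2\cup V_3$.
\item Add an edge $uv$, and make $u$ complete to $V_1\cup V_2$.
\end{itemize}
Among the seven classes, the only triangles are $123$, $u12$, $134$, $235$ and $345$. So $H$ is $K_4$-free.

Let $\F$ consist of the sets $\{u,v,x_1,\dots,x_5\}$ in which $x_1x_2x_3$ is a triangle of $R$ and $\{x_4,x_5\}$ is a pair of the comatching. Each set induces the $6$-cycle $ux_1x_4x_3x_5x_2$ with the pendant edge $uv$.

Any other vertex of $V_1\cup V_2\cup V_3$ is adjacent to one of $x_1,x_2,x_3$. It then forms a triangle with $u$, $x_4$ or $x_5$, according as the two parts involved are $12$, $13$ or $23$. Any other vertex of $V_4\cup V_5$ forms a triangle with $x_3$ and one of $x_4,x_5$. So $(H,\F)$ is a $(4,7)$-system, which proves part 1.

For part 2, let $B$ be a matrix of rank $\rho=\rho_k$ as in the definition, with associated $K_3$-free graph $R$. Its kernel has at least $\lambda N^{k-\rho}$ integer points in $[-N,N]^k$, for a constant $\lambda>0$. Put $d=\lfloor\sqrt{\log m}\rfloor$, and take the largest $N$ with $k(2N+1)^d\le m$.

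There are at least $(\lambda N^{k-\rho})^d$ tuples $(x_1,\dots,x_k)$ of integer vectors in $[-N,N]^d$ with $\sum_jB_{ij}x_j=0$ for all $i$. Their Gram matrices take at most $(2dN^2+1)^{k^2}$ values. So at least $m^{k-\rho-o(1)}$ of them have the same Gram matrix $(g_{ij})$.

Let $V_1,\dots,V_k$ be disjoint, with $V_i$ a copy of the set of integer vectors $x\in[-N,N]^d$ such that $|x|^2=g_{ii}$. Join $x\in V_i$ to $y\in V_j$ when $ij\in E(R)$ and $\langle x,y\rangle\ne g_{ij}$. This graph is $K_3$-free, and our tuples are independent in it. If $x\in V_i$ has no neighbour in a tuple, then
$$B_{ii}\langle x,x_i\rangle=-\sum_{j\ne i}B_{ij}g_{ij}=B_{ii}g_{ii}\ ,$$
which forces $x=x_i$. So the tuples are maximally independent.

It remains to bound $\rho_k$. Join two even-weight vectors in $\{0,1\}^h$ when their Hamming distance exceeds $2h/3$. Three pairwise distances sum to at most $2h$, so this graph is $K_3$-free. The matrix with entries
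$$\prod_{1\le j\le h/3}(\operatorname{dist}(a,b)-2j)$$
is non-zero on the diagonal and vanishes on non-edges. Its rows are polynomials in $b$ of degree at most $h/3$, so its rank is at most $\sum_{j\le h/3}\binom hj\le2^{0.92h}$. Principal submatrices give $\rho_k=O(k^{0.92})$.

Taking $h=5$ gives $\rho_{16}\le6$. Adding all-ones diagonal blocks of size at most two gives $\rho_k\le6+\lceil(k-16)/2\rceil<k/2$ for $k\ge16$.
\end{proof}

To return to saturated graphs we need a suitable vertex cover. The argument is a variant of Day's \cite{D}; compare Lemma 4 in \cite{C2}.

\begin{lemma}\label{cover}
For all $r$ and $L$ there is a constant $C_L$ such that every $K_r$-saturated graph has a vertex cover $U$ in which all but at most $C_L$ vertices have more than $L$ neighbours in $U$.
\end{lemma}

\begin{proof}
Call a vertex \emph{small} if its degree is at most $L$. Put $R_0=\emptyset$. For each trace $\Gamma(v)\cap R_i$ of a small vertex $v$, choose one small vertex $v^*$ with that trace. Obtain $R_{i+1}$ from $R_i$ by adding all these $v^*$ and their neighbours. Then $|R_{L+1}|$ is bounded in terms of $L$.

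Let $v$ be small and let $w\notin R_{i+1}$ be a neighbour of $v$. Then $w\not\sim v^*$, so $w$ and $v^*$ are both complete to some $K_{r-2}$. This clique is not inside $R_i$, as it would then form a $K_r$ with $v$ and $w$. So $w$ has a neighbour in $R_{i+1}\setminus R_i$.

Hence every neighbour of a small vertex lies in $R_{L+1}$ or has more than $L$ neighbours in $R_{L+1}$. We may take $U$ to consist of $R_{L+1}$ and all the vertices that are not small.
\end{proof}

Finally, we prove the two theorems from the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a graph as in the definition of $\tsat(n,K_r)$, or of $\tsat(n,K_r,t)$ with $t\le r+3$. Take $U$ from Lemma \ref{cover} for a large constant $L$, and put $H=G[U]$. Then $m\le2e/L+O(1)$. Only $O(1)$ vertices of $U$ have degree at most $r+3$, so only $O(1)$ vertices outside $U$ have twins.

Let $s_k$ be the number of distinct neighbourhoods of size $r-2+k$ among the vertices outside $U$. Let $s_>$ be the number of these vertices with degree greater than $r+3$. For large $n$, every degree is at least $r-2$. By (C4), (C1) and Theorem \ref{four},
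$$e(G)-(r+3)n\ \ge\ e-(r+3)m-5\sum_{k\le3}s_k-s_4+s_>-O(1)\ \ge\ \frac eC-C'm+s_>-O(1)\ ,$$
where $C$ and $C'$ depend only on $r$. For large $L$ this is at least $e/(2C)+s_>-O(1)$.

On the other hand, $n=m+\sum_{k\le5}s_k+s_>+O(1)$. By Theorem \ref{five} this is $O(e^{3/2}+s_>+1)$, and for $r=3$ it is $O(e^{3/2-\theta'}+s_>+1)$, where we may assume $\theta'\le1/2$. The lower bounds follow.

For $r=3$, the proof of Theorem 2 in \cite{C} gives twin-free saturated graphs with minimum degree $6$ and $6n+O(n^{4/5})$ edges. For $r\ge4$, adding conical vertices reduces the problem to finding twin-free $K_4$-saturated graphs with minimum degree $7$ and the stated number of edges.

Take the system from part 1 of Theorem \ref{constr}, with at least $n$ sets and $m=n^{1/3}\exp(O(\sqrt{\log n}))$. Add edges to $H$ until the system is maximal. Now choose $O(m^2)=o(n)$ sets, namely:
\begin{itemize}
\item for each missing edge, a set in which it would create a triangle, if there is one;
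\item for each two vertices, a set containing exactly one of them, if there is one;
\item for each vertex, eight sets containing it.
\end{itemize}
Extend this choice to $n-m$ sets, and for each of them add a new vertex with that neighbourhood. By (C4), the resulting graph is $K_4$-saturated. It has minimum degree $7$ and at most $7n+m^2$ edges.

The new vertices have distinct neighbourhoods and are the only vertices of degree $7$. The only pairs in $H$ that no set separates are $\{u,v\}$, which is an edge, and the pairs $\{x_4,x_5\}$ of the comatching. Now $V_4$ is complete to an edge between $V_1$ and $V_3$, so it is still independent. Thus any other vertex of $V_4$ is adjacent to $x_5$ and not to $x_4$. So the graph is twin-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mindeg}]
By part 1 of Theorem \ref{five}, $e'_{r,t}(s)\gg s^{2/(k-1)}$. By part 2 of Theorem \ref{constr} and section \ref{conical}, there is an $(r,t)$-system with $s$ sets on $s^{1/(k-\rho_k)+o(1)}$ vertices. (Note that $\rho_k\le\lceil k/2\rceil<k$.) Making it maximal gives $e'_{r,t}(s)\le s^{\beta_k+o(1)}$, where $\beta_k=2/(k-\rho_k)$. The theorem follows from (C3) and the bounds on $\rho_k$.
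\end{proof}

\section{Open problems}\label{open}

The main question left by Theorem \ref{main} concerns triangles. Part 2 of Theorem \ref{constr} shows that the exponent $k/2$ fails for $k\ge16$, but it may still be correct for $k=5$.

\begin{probl}
Is $\tsat(n,K_3)=6n+\Theta(n^{4/5})$?
\end{probl}

For $r\ge4$, the remaining gap has the same form as the one in the Ruzsa--Szemer\'edi problem.

\begin{probl}
For $r\ge4$, does $(\tsat(n,K_r)-(r+3)n)/n^{2/3}$ tend to infinity?
\end{probl}

The constant in Theorem \ref{four} is enough for our purposes, but the known examples in \cite{C} have about twice as many edges as sets.

\begin{probl}
Does every $(r,r+2)$-system satisfy $s\le(1/2+o(1))e$ as $s\to\infty$?
\end{probl}

\end{document}
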